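\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Countably branching trees and the Szlenk index]{A short proof of the non-embeddability of countably branching trees, without quasi-reflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46B20, 46B80, 46B85}

\begin{abstract}
Y.~Perreau proved that the countably branching trees do not equi-Lipschitz embed into a quasi-reflexive Banach space $X$ when $X$ and $X^*$ have Szlenk index at most $\omega$. We give a short proof that starts from the definition of the Szlenk index and consists of one lemma used twice. It needs no renorming and no extraction of subtrees, and it shows that quasi-reflexivity can be dropped.
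\end{abstract}

\maketitle

\section{Introduction}

Write $T_N$ for the countably branching tree of height $N$ with its graph distance, and $S_Z$ for the Szlenk index. The purpose of this note is to give an elementary proof of the following statement.

\begin{thm}\label{intro}
If a Banach space $X$ satisfies $S_Z(X)\leq\omega$ and $S_Z(X^*)\leq\omega$, then the family $(T_N)_{N\geq1}$ does not equi-Lipschitz embed into $X$.
\end{thm}

For quasi-reflexive $X$ this is the main theorem of Y.~Perreau \cite{Perreau}. To our knowledge the general case is new.

The subject goes back to J.~Bourgain \cite{Bourgain}, who showed that the dyadic trees equi-Lipschitz embed into exactly those Banach spaces that are not super-reflexive. F.~Baudier, N.~Kalton and G.~Lancien found the asymptotic counterpart.

\begin{thm}[\cite{BKL}]\label{BKL}
Let $X$ be a separable Banach space.
\begin{enumerate}
\item If one of $S_Z(X)$ and $S_Z(X^*)$ exceeds $\omega$, then $(T_N)_{N\geq1}$ equi-Lipschitz embeds into $X$.
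\item The converse holds when $X$ is reflexive.
\end{enumerate}
\end{thm}

F.~Baudier and S.~Zhang \cite{BZ} shortened the proof of (2) by adapting a self-improvement argument of B.~Kloeckner \cite{Kloeckner}, and F.~Baudier and C.~Gartland \cite{BG} obtained it from their umbel convexity inequality. Both proofs go through a renorming with Rolewicz's property $(\beta)$, which is available only in reflexive spaces. The monograph \cite{BL} is a general reference for this area.

The proof in \cite{Perreau} renorms $X$ and $X^*$ with the theorem of \cite{KOS}. It then splits the increments of an embedding into weak$^*$-null trees in $X^{**}$, and proves upper $\ell_p$ and lower $\ell_q$ estimates for them by means of Orlicz norms, Ramsey's theorem and repeated extractions of subtrees. Quasi-reflexivity serves to bring these trees back close to $X$.

We keep three ideas from this earlier work. The pigeonhole argument over scales comes from \cite{Bourgain} and \cite{BKL}, the iterated weak$^*$ limits from \cite{BKL} and \cite{Perreau}, and the comparison of two interlaced branches from \cite{Perreau}. The rest is replaced by Lemma \ref{variation}, a form of the standard fact that separated weak$^*$-convergent trees are detected by the Szlenk derivation (see \cite{Lancien}). We apply it once to the increments of the embedding and once to norming functionals. Passing to norming functionals is the usual way to get upper estimates from the Szlenk index; compare \cite{AJO} and \cite{LR}. The new point is to decompose the functional and leave the increments whole. They then stay in $X$, so no assumption on $X^{**}/X$ is needed.

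Section 2 contains the lemma. Section 3 reduces Theorem \ref{intro} to two estimates, which are proved in Section 4. These three sections use no quoted result beyond the Hahn--Banach and Banach--Alaoglu theorems and the existence of a free ultrafilter. Section 5 records the resulting metric characterization and the case of the James spaces.

\section{Definitions, notation and a preliminary lemma}

Banach spaces are real; in the complex case, take real parts of the pairings below. The closed unit ball of $Y$ is $B_Y$.

The tree $T_N$ is the set of sequences of positive integers of length at most $N$, including the empty one. We write $|t|$ for the length of $t$ and $t_{|k}$ for its initial segment of length $k$. The distance is $d(s,t)=|s|+|t|-2|a|$, where $a$ is the longest common initial segment of $s$ and $t$. After rescaling, $(T_N)_{N\geq1}$ equi-Lipschitz embeds into $X$ if and only if there is $\theta>0$ such that, for every $N$, some $f:T_N\to X$ satisfies
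\begin{equation}\label{embedding}
\theta\, d(s,t)\leq\norm{f(s)-f(t)}\leq d(s,t)\qquad(s,t\in T_N).
\end{equation}

For a weak$^*$-compact set $K\subset Y^*$ and $\eps>0$, the set $s_\eps(K)$ is obtained by deleting from $K$ all its relatively weak$^*$-open subsets of norm diameter at most $\eps$. It is again weak$^*$-compact. Put $s_\eps^0(K)=K$ and $s_\eps^{p+1}(K)=s_\eps(s_\eps^p(K))$. The condition $S_Z(Y)\leq\omega$ means that $\bigcap_{p<\omega}s_\eps^p(B_{Y^*})=\emptyset$ for every $\eps>0$. By compactness, one of these sets is then already empty.

Fix a free ultrafilter $\U$ on $\N$. For a bounded map $g:\N^n\to Y^*$ and $0\leq j\leq n$, define $E_jg:\N^n\to Y^*$ by
\[
E_jg(t)=\lim_{u_{j+1},\,\U}\cdots\lim_{u_n,\,\U}\ g(t_1,\dots,t_j,u_{j+1},\dots,u_n),
\]
with limits in the weak$^*$ topology. We write $E=E_0$ and identify the constant map $Eg$ with its value. The definition covers real-valued maps, and also maps into a Banach space $X$, which we view as maps into $X^{**}$. The following properties show that $E_j$ behaves like a conditional expectation.

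\begin{enumerate}
\item[(a)] $E_j$ is linear, does not increase the supremum norm, and preserves inequalities between real functions. The map $E_jg$ depends only on the first $j$ coordinates, $E_j$ fixes every such map, and $E_jE_k=E_j$ for $j\leq k$.

\item[(b)] Let $\varphi:\N^n\to X^*$ and $y:\N^n\to X$ be bounded. If $y$ depends only on the first $j$ coordinates, then $E\pair{\varphi}{y}=E\pair{E_j\varphi}{y}$. If $\varphi$ depends only on the first $j$ coordinates, then $E\pair{\varphi}{y}=E\pair{\varphi}{E_jy}$.

\item[(c)] There is an ultrafilter $\V$ on $\N^{n-j}$ such that $E_jg(t)=\lim_{u,\V}g(t_{|j},u)$ for all $g$ and $t$.
\end{enumerate}

Property (a) is immediate. For (b), write $E=EE_j$ and use that vectors of $X$ are weak$^*$-continuous on $X^*$, and vectors of $X^*$ are weak$^*$-continuous on $X^{**}$. In (c), $\V$ is the usual product ultrafilter, formed by the sets whose indicator function has iterated limit $1$.

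\begin{lm}\label{variation}
Let $S_Z(Y)\leq\omega$ and $\eps>0$. There is a number $Q(Y,\eps)$ such that, for every integer $Q\geq Q(Y,\eps)$, every $n$, every $g:\N^n\to B_{Y^*}$ and all $0\leq j_0\leq\dots\leq j_Q\leq n$,
\[
\sum_{i=1}^Q E\norm{E_{j_i}g-E_{j_{i-1}}g}\leq\eps Q.
\]
\end{lm}

\begin{proof}
Let $K_p=s_{\eps/2}^p(B_{Y^*})$ and choose $m$ with $K_m=\emptyset$. For $y^*\in B_{Y^*}$, let $r(y^*)\in\{0,\dots,m-1\}$ be the largest $p$ with $y^*\in K_p$. We claim that if a family $(y_u^*)$ in $B_{Y^*}$ converges weak$^*$ to $y^*$ along an ultrafilter $\V$, then
\begin{equation}\label{rank}
\lim_{\V}\norm{y_u^*-y^*}\leq\frac\eps2+2\Big(r(y^*)-\lim_{\V}r(y_u^*)\Big).
\end{equation}
Indeed, $r(y_u^*)$ has a constant value $p$ on some set of $\V$. Since $K_p$ is weak$^*$-closed, $r(y^*)\geq p$. If $r(y^*)>p$, the right-hand side is at least $2$ and \eqref{rank} is trivial. If $r(y^*)=p$, then $y^*$ has a relative weak$^*$-neighborhood in $K_p$ of diameter at most $\eps/2$. It contains $y_u^*$ for all $u$ in a set of $\V$, and \eqref{rank} follows.

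Let $j\leq k$. By (a) and (c), we may use \eqref{rank} with $y_u^*=E_kg(t_{|j},u)$ and $y^*=E_jg(t)$. This gives
\[
E_j\norm{E_kg-E_jg}\leq\frac\eps2+2\big(r(E_jg)-E_j[r(E_kg)]\big).
\]
Applying $E$, we get
\[
E\norm{E_kg-E_jg}\leq\frac\eps2+2\big(E[r(E_jg)]-E[r(E_kg)]\big).
\]
Now sum over the pairs $(j,k)=(j_{i-1},j_i)$. The last terms telescope, so the total is at most $\eps Q/2+2m$. Hence $Q(Y,\eps)=4m/\eps$ works.
\end{proof}

\section{Main result}

We prove Theorem \ref{intro} in the following explicit form.

\begin{thm}\label{main}
Suppose that $S_Z(X)\leq\omega$ and $S_Z(X^*)\leq\omega$. Let $\eps>0$, let $Q\geq\max\{2,Q(X,\eps),Q(X^*,\eps)\}$ be an integer, and let $N=Q^Q$. If $f:T_N\to X$ satisfies \eqref{embedding}, then $\theta\leq2\eps$.
\end{thm}

Fix $X,\eps,Q,N$ and $f$ as in this statement. For $0\leq k\leq N$, define $f_k:\N^N\to X$ by $f_k(t)=f(t_{|k})$. A \emph{window} is a pair of integers $l\geq0$ and $h\geq1$ with $l+Qh\leq N$. It determines the levels $l_i=l+ih$ for $0\leq i\leq Q$, and the increments
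\[
y_i=f_{l_i}-f_{l_{i-1}}\qquad(1\leq i\leq Q).
\]
The map $y_i$ takes values in $hB_X$ and depends only on the first $l_i$ coordinates. We measure how much the limit of $y_i$ seen from level $l_{i-1}$ differs from its limit seen from level $l$ by setting
\[
\Lambda(l,h)=\sum_{i=1}^QE\norm{E_{l_{i-1}}y_i-E_ly_i}.
\]
The hypothesis on $X^*$ yields the first estimate below, and the hypothesis on $X$ yields the second.

\begin{prp}\label{upper}
Some window satisfies $\Lambda(l,h)\leq\eps Qh$.
\end{prp}

\begin{prp}\label{lower}
Every window satisfies $\Lambda(l,h)\geq(\theta-\eps)Qh$.
\end{prp}

\begin{proof}[Proof of Theorems \ref{main} and \ref{intro}]
Applying Proposition \ref{lower} to the window given by Proposition \ref{upper}, we obtain $\theta-\eps\leq\eps$. Since $\eps>0$ is arbitrary, no $\theta>0$ can serve in \eqref{embedding} for all $N$.
\end{proof}

\section{The upper and lower estimates}

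The upper estimate is a pigeonhole argument.

\begin{proof}[Proof of Proposition \ref{upper}]
For $1\leq k\leq N$, let $z_k=f_k-f_{k-1}$, a map into $B_X\subset B_{X^{**}}$. For $0\leq m\leq Q$, let $k[m]$ be the largest multiple of $Q^m$ that is strictly less than $k$. Thus $k[0]\geq k[1]\geq\dots\geq k[Q]=0$. For $0\leq m<Q$, put
\[
c_{k,m}=E\norm{E_{k[m]}z_k-E_{k[m+1]}z_k}.
\]
Lemma \ref{variation} with $Y=X^*$ gives $\sum_{m=0}^{Q-1}c_{k,m}\leq\eps Q$ for each $k$. Summing over $k$, we find $m<Q$ such that $\sum_{k=1}^Nc_{k,m}\leq\eps N$.

Let $h=Q^m$ and cut $\{1,\dots,N\}$ into consecutive intervals of length $Qh$. One of them, say $\{l+1,\dots,l+Qh\}$, satisfies
\[
\sum_{k=l+1}^{l+Qh}c_{k,m}\leq\eps Qh.
\]
Since $l$ is a multiple of $Qh$, we have $k[m]=l_{i-1}$ and $k[m+1]=l$ whenever $l_{i-1}<k\leq l_i$. As $y_i$ is the sum of the $z_k$ over these $k$, the triangle inequality shows that $\Lambda(l,h)$ is at most the displayed sum.
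\end{proof}

For the lower estimate we follow two branches that separate at level $l$, and take limits in their coordinates alternately.

\begin{proof}[Proof of Proposition \ref{lower}]
For $w=(s_1,t_1,\dots,s_N,t_N)\in\N^{2N}$, let
\[
\sigma(w)=(s_1,\dots,s_N),\qquad\tau(w)=(s_1,\dots,s_l,t_{l+1},\dots,t_N).
\]
Each of $\sigma$ and $\tau$ uses exactly one variable from each pair $(s_k,t_k)$, and a limit in an unused variable has no effect. So every bounded map $g$ on $\N^N$ satisfies
\[
E_{2j}(g\circ\sigma)=(E_jg)\circ\sigma,\qquad E_{2j}(g\circ\tau)=(E_jg)\circ\tau\qquad(0\leq j\leq N).
\]
Put $\Delta g=g\circ\sigma-g\circ\tau$. These identities, applied to $g$ and (with $j=0$) to $\norm{g}$, give
\[
E_{2j}\Delta g=\Delta E_jg,\qquad E\norm{\Delta g}\leq2E\norm{g}.
\]
Moreover, $\Delta g=0$ when $g$ depends only on the first $l$ coordinates. In particular $\Delta E_ly_i=0$, so
\begin{equation}\label{cancel}
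E\norm{E_{2l_{i-1}}\Delta y_i}=E\norm{\Delta(E_{l_{i-1}}y_i-E_ly_i)}\leq2E\norm{E_{l_{i-1}}y_i-E_ly_i}.
\end{equation}

Likewise $\Delta f_l=0$, so $\sum_{i=1}^Q\Delta y_i=\Delta f_{l+Qh}$. By \eqref{embedding}, this vector has norm at least $2\theta Qh$ whenever $s_{l+1}\neq t_{l+1}$. For each $w$, choose $\varphi(w)\in B_{X^*}$ with $\pair{\varphi(w)}{\Delta f_{l+Qh}(w)}=\norm{\Delta f_{l+Qh}(w)}$. Since $\U$ is free,
\begin{equation}\label{separate}
2\theta Qh\leq E\norm{\Delta f_{l+Qh}}=\sum_{i=1}^QE\pair{\varphi}{\Delta y_i}.
\end{equation}

Let $\varphi_i=E_{2l_i}\varphi$ for $0\leq i\leq Q$. The map $\Delta y_i$ takes values in $2hB_X$ and depends only on the first $2l_i$ coordinates. Using the two parts of (b) in turn, and then \eqref{cancel}, we get
\begin{align*}
E\pair{\varphi}{\Delta y_i}
&=E\pair{\varphi_i}{\Delta y_i}\\
&=E\pair{\varphi_i-\varphi_{i-1}}{\Delta y_i}+E\pair{\varphi_{i-1}}{E_{2l_{i-1}}\Delta y_i}\\
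&\leq2h\,E\norm{\varphi_i-\varphi_{i-1}}+2E\norm{E_{l_{i-1}}y_i-E_ly_i}.
\end{align*}
Lemma \ref{variation} with $Y=X$ gives $\sum_{i=1}^QE\norm{\varphi_i-\varphi_{i-1}}\leq\eps Q$. Summing over $i$ and using \eqref{separate}, we conclude that $2\theta Qh\leq2\eps Qh+2\Lambda(l,h)$.
\end{proof}

\section{Application to a metric characterization and to James spaces}

Theorem \ref{intro} and part (1) of Theorem \ref{BKL} together remove reflexivity from the characterization of Baudier, Kalton and Lancien.

\begin{cor}
A separable Banach space $X$ satisfies $S_Z(X)\leq\omega$ and $S_Z(X^*)\leq\omega$ if and only if $(T_N)_{N\geq1}$ does not equi-Lipschitz embed into $X$.
\end{cor}

Finally, let $1<p<\infty$ and let $\mathcal{J}_p$ be the James space of null sequences of finite $p$-variation. The spaces $\mathcal{J}_p$, $\mathcal{J}_p^*$ and $\mathcal{J}_p^{**}$ are separable and have equivalent asymptotically uniformly smooth norms (see \cite{LPP} and \cite[Section 5]{Perreau}). A separable space with such a norm has Szlenk index at most $\omega$ \cite{KOS}. We thus recover the application given in \cite{Perreau}.

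\begin{cor}
For $1<p<\infty$, neither $\mathcal{J}_p$ nor $\mathcal{J}_p^*$ contains equi-Lipschitz copies of the trees $T_N$, $N\geq1$.
\end{cor}

\end{document}
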